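\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\Ricac}{\Ric^{\mathrm{ac}}}
\newcommand{\C}[1]{\mathcal C_{#1}}
\newcommand{\ii}{\mathbf i}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title[Harmonic almost contact structures]{Harmonic almost contact structures via the symmetries of the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez-D\'avila and Mart\'in Cabrera stated harmonicity criteria for a list of classes of almost contact metric structures. We obtain criteria for all these classes by a short argument, which compares two traces of the derivative of the intrinsic torsion in a unitary frame. Several assertions of the original theorem are false as printed. We prove those that are true, give counterexamples to the others, and prove the criteria that replace them.
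\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $G$-structure on an oriented Riemannian manifold $M$ is a section of the bundle $\mathcal{SO}(M)/G$, and so it has an energy. The critical sections are called \emph{harmonic} \cite{Wood2}. By \cite{GM1}, they are the structures whose intrinsic torsion is coclosed. Almost Hermitian structures were studied from this point of view by Wood \cite{Wood1}, and almost contact metric structures by Vergara-D\'iaz and Wood \cite{VW1,VW2}.

The main theorem of Gonz\'alez-D\'avila and Mart\'in Cabrera \cite[Theorem~4.3]{GM} goes through a list of the classes defined in \cite{CG}. For each, it either expresses harmonicity by means of the almost contact Ricci tensor or asserts that harmonicity is automatic. The proof expands $d^2F=0$, where $F$ is the fundamental two-form, into sixty terms. These are then contracted, projected and sorted according to ten components of the intrinsic torsion.

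Mart\'in Cabrera later noted mistakes in \cite[Lemma 4.6]{GM} and missing summands in \cite[Lemma 3.1]{GM}; see \cite{MC1} and \cite{MC2}, respectively. In \cite{MC2} he reworked the criteria, again from the components of $d^2F=0$ and $d^2\eta=0$. He also allowed the modules $\C{11}$ and $\C{12}$, which occur neither in \cite[Theorem 4.3]{GM} nor here. The normal case is treated independently in \cite{BLLV}.

Our aim is a short proof. We stress that \emph{the theorem cannot be proved exactly as printed, because parts of it are false}. We prove Theorem \ref{main}, which gives a criterion for every class of the original list. Remark \ref{compare} compares the two statements item by item. We claim no priority for the amended criteria, and we have not collated them with those of \cite{MC2}.

The argument is as follows. In a unitary frame, the derivative of the intrinsic torsion has two traces $p$ and $q$. Up to quadratic terms, the harmonicity equation concerns $p+q$, while the almost contact Ricci tensor gives $q-p$. If one trace vanishes, the criterion is immediate. This is the mechanism behind the results of \cite{Wood1} on Hermitian and $(1,2)$-symplectic manifolds, and it is also used in \cite{VW2,GM,BLLV}. Otherwise, one contraction of the first Bianchi identity supplies the missing linear relation. The form $dF$ is never computed.

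The proof is complete at the end of Section \ref{sec:harm}. Section \ref{sec:special} is a supplement. It shows that, for one class, the term omitted in \cite{GM} vanishes for a reason which is not algebraic. The counterexamples are in Section \ref{sec:ex}.

\section{Preliminaries}

Let $\nabla$ be the Levi-Civita connection of a Riemannian manifold with a $G$-structure. The \emph{minimal connection} is the $G$-connection $D=\nabla+\xi$ with $\xi_X\in\mathfrak g^\perp$ for all $X$, and $\xi$ is the \emph{intrinsic torsion}. The torsion of $D$ is $T_{X,Y}=\xi_XY-\xi_YX$. We sum over repeated indices, and $\{e_i\}$ denotes an orthonormal frame. The structure is \emph{harmonic} when the section
\begin{equation}\label{h}
h=-d^*\xi=(\nabla_{e_i}\xi)_{e_i}=(D_{e_i}\xi)_{e_i}+\xi_v,\qquad v=\xi_{e_i}e_i,
\end{equation}
of $\mathfrak g^\perp$ vanishes.

As in \cite{GM}, we put $R_{X,Y}=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$. The curvature of $D$ takes values in $\mathfrak g$. Substituting $\nabla=D-\xi$ therefore gives the standard relation (compare \cite{FFS})
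\begin{equation}\label{curv}
R_{X,Y}\equiv(D_X\xi)_Y-(D_Y\xi)_X+\xi_{T_{X,Y}}-[\xi_X,\xi_Y]\pmod{\mathfrak g}.
\end{equation}
The same substitution shows that a closed two-form $\omega$ satisfies
\begin{equation}\label{closed}
\sum_{\text{cyclic}}\bigl((D_X\omega)(Y,Z)+\omega(T_{X,Y},Z)\bigr)=0.
\end{equation}

\section{Almost contact metric structures}

Let $(M,\langle\cdot,\cdot\rangle,\varphi,\zeta)$ be an almost contact metric manifold of dimension $2n+1$. Thus $\zeta$ is a unit vector field, $\eta=\zeta^\flat$, and $\varphi$ is skew-symmetric with $\varphi^2=-I+\eta\otimes\zeta$. The structure group is $\mathrm U(n)\times1$. All our structures are of type $\C1\oplus\dots\oplus\C{10}$, which means that
\[
\xi_\zeta=0 .
\]

Extend all tensors complex linearly. Take a local frame $Z_0=\zeta$, $Z_a$, $Z_{\bar a}=\overline{Z_a}$ with $\varphi Z_a=\ii Z_a$ and $\langle Z_a,Z_{\bar b}\rangle=\delta_{ab}$, where $\ii=\sqrt{-1}$. The indices $a,b,c,d$ run from $1$ to $n$, and $I,J,K$ are arbitrary. A vector used as an index is inserted in that slot. We write
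\[
\xi_{IJK}=\langle\xi_{Z_I}Z_J,Z_K\rangle,\qquad R_{IJKL}=\langle R_{Z_I,Z_J}Z_K,Z_L\rangle,\qquad B=\nabla\eta ,
\]
and $D_I\xi_{JKL}$ denotes a component of the tensor $D\xi$. The condition $\xi_X\in\mathfrak u(n)^\perp$ reads $\xi_{Ib\bar c}=0$, and $D\zeta=0$ gives $\xi_{IJ0}=B_{IJ}$. Hence
\begin{equation}\label{xi}
\xi_{Z_I}Z_c=\xi_{Icd}Z_{\bar d}+B_{Ic}\,\zeta,\qquad
\xi_{Z_I}\zeta=-B_{I\bar d}Z_d-B_{Id}Z_{\bar d}.
\end{equation}
Put $\theta_c=\xi_{\bar aac}$ and $u=\overline{\theta_d}\,Z_d$. Modulo $\zeta$, we have $v=u+\bar u$ and $T_{a\bar a}=u-\bar u$.

Up to conjugation, $\xi$ consists of four blocks. The modules of \cite{CG} are their irreducible parts:
\begin{center}
\begin{tabular}{ll}
\toprule
$\xi_{abc}$ & $\C1$: totally skew;\quad $\C2$: zero cyclic sum\\
$\xi_{\bar abc}$ & $\C3$: $\theta=0$;\quad $\C4$: $\xi_{\bar abc}=\frac1{n-1}(\delta_{ab}\theta_c-\delta_{ac}\theta_b)$\\
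$B_{\bar ac}$ & $\C5$, $\C6$: real, respectively imaginary, multiple of $\delta_{ac}$;\\
& $\C7$, $\C8$: traceless skew-Hermitian, respectively Hermitian\\
$B_{ac}$ & $\C9$: symmetric;\quad $\C{10}$: skew\\
\bottomrule
\end{tabular}
\end{center}
We abbreviate $\C1\oplus\C4$ to $\C{1,4}$, and so on. Since $D$ is a $\mathrm U(n)$-connection, $D_X\xi$ has the same type as $\xi$. Note that $\C{1,3}=0$ for $n\le2$, and that only $\C{5,6,9}$ survives for $n=1$.

Evaluating the commutator in \eqref{curv} by means of \eqref{xi}, we obtain
\begin{align}
R_{IJbc}&=D_I\xi_{Jbc}-D_J\xi_{Ibc}+\xi_{T_{IJ}bc}-B_{Ib}B_{Jc}+B_{Jb}B_{Ic},\label{R1}\\
R_{IJc0}&=D_IB_{Jc}-D_JB_{Ic}+B_{T_{IJ}c}+\xi_{Icd}B_{J\bar d}-\xi_{Jcd}B_{I\bar d}.\label{R2}
\end{align}
The $\zeta$-component of $T_{IJ}$ plays no part here, because $\xi_\zeta=0$.

The \emph{almost contact Ricci tensor} is $\Ricac(X,Y)=\langle R_{e_i,X}\varphi e_i,\varphi Y\rangle$, and $\Ricac_{\rm alt}$ is its skew part. The criteria involve the following real forms on $\zeta^\perp$:
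\begin{align*}
\rho(X,Y)&=\Ricac_{\rm alt}(X,Y), & r(X)&=\Ricac(\zeta,X),\\
\tau(X,Y)&=\langle\xi_vX,Y\rangle, & \beta(X)&=B(v,X)=-(\xi_v\eta)(X),\\
h'(X,Y)&=\langle hX,Y\rangle, & h''(X)&=\langle hX,\zeta\rangle,
\end{align*}
together with $\kappa(X)=B(e_i,\xi_{e_i}X)$, that is,
\begin{equation}\label{kappa}
\kappa_c=\xi_{acd}B_{\bar a\bar d}+\xi_{\bar acd}B_{a\bar d}.
\end{equation}
The structure is harmonic exactly when $h'=0$ and $h''=0$.

The first Bianchi identity gives
\[
\Ricac(X,Y)=\tfrac12\langle R_{e_i,\varphi e_i}X,\varphi Y\rangle=-\ii\langle R_{Z_a,Z_{\bar a}}X,\varphi Y\rangle .
\]
So $\rho$, like $\tau$ and $h'$, has no $(1,1)$-part, and
\begin{equation}\label{ric}
\rho_{bc}=R_{a\bar abc},\qquad r_c=-R_{a\bar ac0}.
\end{equation}

\section{Harmonic almost contact structures}\label{sec:harm}

\begin{theorem}\label{main}
Let $M$ be an almost contact metric manifold of dimension $2n+1$.
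\begin{enumerate}
\item[(a)] Let the type be $\mathcal A\oplus\C{5,6,7,8}$, with $\varepsilon=1$, or $\mathcal A\oplus\C{9,10}$, with $\varepsilon=-1$, where $\mathcal A$ is one of the four modules below. The structure is harmonic if and only if $\varepsilon r=2\beta+\kappa$ and
\begin{align*}
\rho&=0 &&\text{if }\mathcal A=\C{1,2},\\
(n-1)(n-5)\rho&=2(n+1)(n-3)\tau &&\text{if }\mathcal A=\C{1,4},\\
(n-1)\rho&=2n\tau &&\text{if }\mathcal A=\C{2,4}\text{ and }n\ne2,\\
\rho&=-2\tau &&\text{if }\mathcal A=\C{3,4}.
\end{align*}
\item[(b)] A structure of type $\C{1,6,8}$, or of type $\C{1,5,9}$ with $n\ge2$, is harmonic if and only if $r=0$.
\item[(c)] Let $n\neq2$. A structure of type $\C{4,5,6,7,8}$ is harmonic if and only if $r=2\beta+\kappa$. A structure of type $\C{4,5,9}$ is harmonic if and only if $-r=2\beta+\kappa+2d\alpha$ on $\zeta^\perp$, where $\alpha=-\frac1{2n}d^*\eta$.
\item[(d)] Every structure of the following types is harmonic: $\C{1,8}$, $\C{3,10}$ and $\C7$, for all $n$; $\C{1,5}$, $\C{3,6}$ and $\C{5,10}$, for $n\ge2$; $\C{4,6}$, for $n=3$.
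\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
Items (i)--(vii) of \cite[Theorem 4.3]{GM} are the eight cases of (a) with $\kappa$ omitted. Item (viii) is (b) with no restriction on $n$. Item (ix) gives $r=0$ as the criterion for $\C{4,5,6}$, $\C{4,5,7}$, $\C{4,5,9}$ and $\C{4,8}$, when $n\ne2$. Items (i)$^*$ and (ii)$^*$ assert harmonicity for
\begin{gather*}
\C{1,5},\ \C{1,8},\ \C{1,9},\ \C{3,6},\ \C{3,7},\ \C{3,10},\ \C{5,6,7},\\
\C{5,8},\ \C{5,9},\ \C{5,10},\ \C{6,7,8},\ \C{6,7,10},\ \C{8,9},\ \C{9,10},
\end{gather*}
and, when $n\ne2$, for $\C{4,5}$, $\C{4,6}$, $\C{4,7}$, $\C{4,9}$. Their status is as follows.
\begin{itemize}
\item Item (i) for $\C{1,2,5,6,7,8}$ and item (vii), on $\C{3,4,9,10}$, hold as printed, since $\kappa=0$ by \eqref{kappa}.
\item Item (iii), on $\C{1,4,9,10}$, holds as printed, by Proposition \ref{special}.
\item In the other five cases of (a), the criterion is false without $\kappa$.
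\item Item (viii) holds except for $\C{1,5,9}$ with $n=1$, which falls under (c).
\item Item (ix) is false for each of its four types. It is replaced by (c).
\item Items (i)$^*$ and (ii)$^*$ hold exactly for the types and dimensions covered by (d). For the others, (a), (b) or (c) gives the criterion.
\end{itemize}
All the negative claims are proved in Section \ref{sec:ex}.
\end{remark}

The proof needs two lemmas. Consider the traces
\[
p_{JK}=D_{\bar a}\xi_{aJK},\qquad q_{JK}=D_a\xi_{\bar aJK},
\]
and put $Q_{bc}=B_{ac}B_{\bar ab}-B_{ab}B_{\bar ac}$.

\begin{lemma}\label{traces}
We have
\begin{align}
h'_{bc}&=p_{bc}+q_{bc}+\xi_{ubc}+\xi_{\bar ubc},\label{h1}\\
\rho_{bc}&=q_{bc}-p_{bc}+\xi_{ubc}-\xi_{\bar ubc}+Q_{bc},\label{rho1}\\
h''_c&=p_{c0}+q_{c0}+B_{uc}+B_{\bar uc},\label{h2}\\
r_c&=p_{c0}-q_{c0}-B_{uc}+B_{\bar uc}-\xi_{acd}B_{\bar a\bar d}+\xi_{\bar acd}B_{a\bar d}.\label{r2}
\end{align}
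\end{lemma}

\begin{proof}
Equations \eqref{h1} and \eqref{h2} are the components of \eqref{h}. For the other two, put $(I,J)=(a,\bar a)$ in \eqref{R1} and \eqref{R2}, and use \eqref{ric}.
\end{proof}

The next identities take the place of those extracted from $d^2F=0$ and $d^2\eta=0$ in \cite{MCS,GM,MC1}. Only the first is needed for (a) and (c). We write $\omega=d\eta$, so that $\omega_{IJ}=B_{IJ}-B_{JI}$.

\begin{lemma}\label{bianchi}
We have $\rho_{bc}=S_{bc}-S_{cb}$, where
\begin{equation}\label{rho2}
S_{bc}=D_{\bar a}\xi_{bca}+D_b\theta_c-\xi_{b\bar a\bar d}\xi_{dca}-B_{ba}B_{\bar ac}+B_{bc}B_{\bar aa}.
\end{equation}
Moreover,
\begin{align}
D_cB_{a\bar a}-D_aB_{c\bar a}&=D_0\theta_c+B_{cu}+\xi_{cad}B_{\bar a\bar d}-\xi_{c\bar a\bar d}B_{ad}+\xi_{\bar dac}B_{\bar ad},\label{II}\\
D_a\omega_{\bar ac}-D_{\bar a}\omega_{ac}-D_c\omega_{\bar aa}&=\omega_{\bar uc}-\omega_{uc}+(\xi_{acd}-\xi_{cad})\omega_{\bar d\bar a}\label{I}\\
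&\qquad+\xi_{c\bar a\bar d}\,\omega_{da}-\xi_{\bar acd}\,\omega_{\bar da}.\notag
\end{align}
\end{lemma}

\begin{proof}
By \eqref{xi}, modulo $\zeta$,
\[
T_{\bar ab}=\xi_{\bar abd}Z_{\bar d}-\xi_{b\bar a\bar d}Z_d,\qquad T_{bc}=(\xi_{bcd}-\xi_{cbd})Z_{\bar d}.
\]
The first Bianchi identity gives $\rho_{bc}=R_{\bar abca}-R_{\bar acba}$. By \eqref{R1}, $R_{\bar abca}=S_{bc}+\xi_{\bar abd}\xi_{\bar dca}$, and the last term is symmetric in $b,c$. This proves the first claim.

By \eqref{R1} and the conjugate of \eqref{R2}, the symmetry $R_{\bar a0bc}=R_{bc\bar a0}$ reads
\begin{multline}\label{III}
-D_0\xi_{\bar abc}-B_{\bar a\bar d}\xi_{dbc}-B_{\bar ad}\xi_{\bar dbc}\\
=D_bB_{c\bar a}-D_cB_{b\bar a}+(\xi_{bcd}-\xi_{cbd})B_{\bar d\bar a}+\xi_{b\bar a\bar d}B_{cd}-\xi_{c\bar a\bar d}B_{bd}.
\end{multline}
Its trace over $b=a$ is \eqref{II}. Finally, \eqref{I} is \eqref{closed} evaluated on $Z_{\bar a},Z_a,Z_c$.
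\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The equation $h'=0$.} For $n=1$ the forms $h'$, $\rho$, $\tau$ are zero, so let $n\ge2$. For the type $\C{5,10}$, we have $h'=0$ by \eqref{h1}. For every other type in the theorem, either $B_{\bar ac}=0$ or $B_{ac}$ is symmetric. The terms of \eqref{rho2} containing $B$ therefore contribute exactly $Q$ to $\rho$. In (a) one of the two blocks of $B$ vanishes, so that $Q=0$ there.

If $\mathcal A=\C{1,2}$, then \eqref{h1} and \eqref{rho1} give $h'=p=-\rho$. If $\mathcal A=\C{3,4}$, they give $h'=q+\tau=\rho+2\tau$.

Suppose that the first two blocks of $\xi$ lie in $\C{1,4}$ or in $\C{2,4}$. Then $\xi_{bca}-\xi_{cba}=\nu\,\xi_{abc}$, with $\nu=2$ or $\nu=-1$ respectively. The form of $\C4$ gives
\[
\xi_{\bar ubc}=0,\qquad D_b\theta_c-D_c\theta_b=(n-1)q_{bc},\qquad
\xi_{b\bar a\bar d}\xi_{dca}=\tfrac1{n-1}(\xi_{ucb}-\xi_{bcu}).
\]
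Thus the two lemmas yield three linear relations among $(2,0)$-components:
\begin{equation}\label{system}
h'=p+q+\tau,\qquad \rho-Q=q-p+\tau=\nu p+(n-1)q+\tfrac{\nu+2}{n-1}\,\tau .
\end{equation}
When $Q=0$, we have $p=\frac12(h'-\rho)$ and $q=\frac12(h'+\rho)-\tau$, and hence
\begin{align*}
(n^2-1)h'&=2(n+1)(n-3)\tau-(n-1)(n-5)\rho &&(\nu=2),\\
(n-2)(n-1)h'&=(n-2)\bigl(2n\tau-(n-1)\rho\bigr) &&(\nu=-1).
\end{align*}
So in all four cases of (a), the condition on $\rho$ is equivalent to $h'=0$.

In (b), (c) and (d), the first two blocks lie in a single module. For $\C1$, \eqref{system} gives $-p=2p$. For $\C4$, it gives $q=(n-1)q$, and here $n\ne2$. For $\C3$, \eqref{rho1} and Lemma \ref{bianchi} give $q=\rho-Q=0$. In each case the other terms of \eqref{h1} are zero. Thus $h'=0$ holds automatically in (b), (c) and (d).

\smallskip
\emph{The equation $h''=0$.} Now let $n\ge1$. If $B$ lies in $\C{5,6,7,8}$, add \eqref{h2} and \eqref{r2}; if it lies in $\C{9,10}$, subtract them. We get
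\begin{equation}\label{second}
h''=2\beta+\kappa-\varepsilon r .
\end{equation}
This proves (a) and the first part of (c). It also proves (b) for $\C{1,6,8}$, where $\beta=\kappa=0$.

For the type $\C{1,4,5,9}$, we have $B_{\bar ac}=\alpha\delta_{ac}$ and $\xi_{acd}B_{\bar a\bar d}=0$. Then $q_{c0}=Z_c\alpha$ and $\kappa_c=-\alpha\theta_c=-B_{\bar uc}$. Subtracting \eqref{r2} from \eqref{h2}, we get
\begin{equation}\label{third}
h''=r+2\beta+\kappa+2d\alpha\quad\text{on }\zeta^\perp,
\end{equation}
which completes (c). For $\C{1,5,9}$ we have $\beta=\kappa=0$, and \eqref{II} reduces to $(n-1)Z_c\alpha=0$. This completes (b).

For (d), we read the terms of \eqref{h2} from \eqref{II} and \eqref{I}.
\begin{itemize}
\item For $\C{1,8}$, and for $\C{1,5}$ or $\C{5,10}$ with $n\ge2$, \eqref{II} gives $q_{c0}=0$. For $\C{5,10}$, \eqref{I} also gives $p_{c0}=0$.
\item For $\C{3,10}$, \eqref{II} gives $\xi_{c\bar a\bar d}B_{ad}=0$, and then \eqref{I} gives $p_{c0}=0$.
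\item For $\C7$, \eqref{I} gives $q_{c0}=0$.
\item For $\C{3,4,6}$, write $B_{\bar ac}=\lambda\delta_{ac}$. Then \eqref{I} gives $(n-1)Z_c\lambda=-2\lambda\theta_c$, so that $(n-1)h''_c=(n-3)\lambda\theta_c$.
\end{itemize}
Hence $h''=0$ in all the cases of (d).
\end{proof}

\section{Structures of type $\C1\oplus\C4\oplus\C9\oplus\C{10}$}\label{sec:special}

For this type, \eqref{kappa} pairs $\C1$ non-trivially with $\C{10}$. Nevertheless $\kappa$ may be removed from the criterion.

\begin{proposition}\label{special}
Every structure of type $\C{1,4,9,10}$ has $\kappa=0$.
\end{proposition}

\begin{proof}
We may assume $n\ge3$. Write $\psi_{abc}=\xi_{abc}$ and $B_{ab}=s_{ab}+k_{ab}$, with $s$ symmetric and $k$ skew. Let $\vartheta$ be the real one-form with $\vartheta_c=\theta_c/(n-1)$ and $\vartheta(\zeta)=0$. Put
\[
w_a=\overline{\vartheta_a},\quad \ell_c=w_ak_{ac},\quad m=3\bar s-\bar k,\quad
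\mu_c=-(\mathcal L_\zeta\vartheta)_c=-D_0\vartheta_c-B_{cd}w_d,
\]
and $|k|^2=k_{ab}\bar k_{ab}$. Note that $\kappa_c=\psi_{acd}\bar k_{ad}$.

\smallskip
\emph{Differential identities.} Since $\zeta\hook\omega=0$, we have $\mathcal L_\zeta\omega=0$. Its $(2,0)$- and $(1,1)$-parts are $D_0k=0$ and $s\bar k+k\bar s=0$. So the matrix $mk$ is Hermitian, with trace $|k|^2$. By \eqref{closed}, the cyclic sum of $D_ak_{bc}$ is zero and
\begin{equation}\label{Dbar}
D_{\bar a}k_{bc}=-2\psi_{bcd}\bar k_{da}-2w_ak_{bc}+\delta_{ab}\ell_c-\delta_{ac}\ell_b .
\end{equation}
The symmetry $R_{a0bc}=R_{bca0}$ and its cyclic sum now give
\begin{align}
D_ak_{bc}&=D_bs_{ca}-D_cs_{ba}+D_0\psi_{abc}+B_{ab}\vartheta_c-B_{ac}\vartheta_b,\label{Dk}\\
D_0\psi_{abc}&=-\tfrac23(k_{ab}\vartheta_c+k_{bc}\vartheta_a+k_{ca}\vartheta_b).\label{Dpsi}
\end{align}
Equation \eqref{III} becomes
\begin{equation}\label{star}
m_{ad}\psi_{dbc}+2w_ak_{bc}=\delta_{ab}\mu_c-\delta_{ac}\mu_b .
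\end{equation}
Contracting it with $\delta_{ab}$ and with $\bar k_{bc}$, we get
\begin{equation}\label{contr}
\kappa=2\ell-(n-1)\mu,\qquad m_{ad}\kappa_d=2|k|^2w_a-2\bar k_{ac}\mu_c .
\end{equation}

Suppose that $\kappa\ne0$ on an open set $U$, so that $k\neq0$ there. If $w$ vanished identically on $U$, so would $\mu$ and $\kappa$. After shrinking $U$, we may assume that $w$ has no zeros.

\smallskip
\emph{Pointwise algebra.} For $(1,0)$-covectors $x,x'$, let $mx$ be the vector with components $x_am_{ad}$. Put $m(x,x')=x'(mx)$ and $Lx=mx\hook k$. The operator $L$ is Hermitian, with trace $|k|^2$. Contracting \eqref{star} with $x_a(mx)_b$ gives
\[
2x(w)\,Lx=m(x,x)\,\mu-m(x,\mu)\,x .
\]
As $L\ne0$, it follows that $\mu$ has no zeros. The hyperplane $x(w)=0$ has dimension at least two, so $m(x,x)$ and $m(x,\mu)$ vanish on it. Hence there are a vector $y$ and a scalar $\lambda$ with
\begin{equation}\label{alg}
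m(x,x)=x(w)x(y),\qquad m(x,\mu)=\lambda x(w),\qquad 2Lx=x(y)\mu-\lambda x .
\end{equation}
Since $L$ is Hermitian, $\lambda$ is real and $y$ is a real multiple of the vector $\bar\mu=\overline{\mu_a}Z_a$. Taking the trace of $L$, and polarising $m(x,x)$, we find
\begin{equation}\label{alg2}
\begin{gathered}
2|k|^2=\mu(y)-n\lambda,\qquad m\mu=\mu(w)y+(\mu(y)-\lambda)w,\\
2\bar k(\mu,\cdot)=(2\lambda-\mu(y))w-\mu(w)y .
\end{gathered}
\end{equation}
In particular, $\mu(y)=\lambda$ forces $\lambda\ne0$.

\smallskip
\emph{Case 1: $\mu(w)\ne0$ on some open subset.} Computing $m(\mu,\mu)$ in two ways gives $\mu(y)=\lambda\ne0$. Then $L\mu=0$ says that $y\hook k=0$. So $\bar k(\mu,\cdot)=0$, and $w$ is proportional to $y$ by \eqref{alg2}. Consequently $\ell=0$, $s$ is a multiple of $\vartheta\otimes\vartheta$, and
\[
\bar k_{bc}\vartheta_c=\bar k_{bc}\kappa_c=\bar k_{bc}s_{ca}=0,\qquad 3s_{ac}\bar\kappa_c=2|k|^2\vartheta_a ,
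\]
where we used \eqref{contr}. From \eqref{Dbar} we get $D_{\bar b}k_{bc}=2\kappa_c$ and $\bar k_{bc}D_{\bar a}k_{bc}=-2|k|^2w_a$. Differentiating $\bar k_{bc}s_{ca}=0$ gives $\bar k_{bc}D_bs_{ca}=-2s_{ac}\bar\kappa_c$. So \eqref{Dk} and \eqref{Dpsi} yield
\[
\bar k_{bc}D_ak_{bc}=-4s_{ac}\bar\kappa_c-\tfrac23|k|^2\vartheta_a=-\tfrac{10}3|k|^2\vartheta_a .
\]
Together with $D_0k=0$, this shows that $d\log|k|^2=-\frac{16}3\vartheta$. Thus $\vartheta$ is closed, so $\mathcal L_\zeta\vartheta=0$ and $\mu=0$. This is a contradiction.

\smallskip
\emph{Case 2: $\mu(w)=0$ on $U$.} We first show that $2\ell=\mu$. Where $\mu(y)\ne\lambda$, this follows by putting $x=\mu$ in the last equation of \eqref{alg}. Where $\mu(y)=\lambda$, we have $\lambda\neq0$ and $2\bar\mu\hook k=\lambda\vartheta$ on $(1,0)$-vectors. Evaluating that same equation on $\bar\mu$ and on $w$ gives $m(\cdot,\vartheta)=0$ and $m(\cdot,2\ell-\mu)=0$. Now $L$, and hence $m$, has rank at least $n-1$. So $2\ell-\mu$ is a multiple of $\vartheta$. It annihilates $w$, and is therefore zero.

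By \eqref{contr}, we now have $\kappa=(2-n)\mu$ and $3\bar s(\vartheta,\kappa)=2|k|^2|w|^2-\frac n2|\mu|^2$. From \eqref{Dpsi} and the definition of $\mu$,
\[
(D_0\kappa)(w)=\tfrac23|k|^2|w|^2-\tfrac13|\mu|^2,\qquad
\kappa(D_0w)=\tfrac{n-2}2|\mu|^2-\bar s(\vartheta,\kappa).
\]
The sum of these is $\frac23(n-2)|\mu|^2\ne0$. But it is the derivative along $\zeta$ of $\kappa(w)$, which vanishes on $U$. This is again a contradiction.
\end{proof}

\section{Examples}\label{sec:ex}

We now prove the negative claims of Remark \ref{compare}. Roman numerals refer to the items of \cite[Theorem 4.3]{GM}.

\medskip
\noindent\textbf{Diagonal metrics.} On an open subset of $\mathbb R\times\mathbb C^n$, with coordinates $t$ and $z_a=x_a+\ii y_a$, take
\[
\eta=dt+\gamma,\qquad \zeta=\partial_t,\qquad \langle\cdot,\cdot\rangle=\eta^2+\sum_ae^{2f_a}|dz_a|^2 .
\]
Here the $f_a$ are real functions, and $\gamma$ is a one-form on $\mathbb C^n$ with $d\gamma=2\sum_a\chi_a\,dx_a\wedge dy_a$. Let $\varphi$ be the lift to $\ker\eta$ of the complex structure, and let $Z_a$ be $\sqrt2e^{-f_a}$ times the lift of $\partial/\partial z_a$. The warped products in this family belong to the setting of \cite{VW2}. For this family, all sums are written explicitly.

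Koszul's formula gives $\xi_\zeta=0$ and, for $a\ne c$,
\[
\nabla_{Z_a}Z_c=(Z_cf_a)Z_a,\qquad \nabla_{Z_{\bar a}}Z_c=(Z_cf_a)Z_{\bar a}.
\]
Up to skew-symmetry and conjugation, the only non-zero components of $\xi$ are
\[
\xi_{\bar aac}=Z_cf_a\quad(a\ne c),\qquad B_{\bar aa}=\lambda_a:=\partial_tf_a-\ii\chi_ae^{-2f_a}.
\]
It follows that $q_{c0}=Z_c\lambda_c+\sum_{a\ne c}(\lambda_c-\lambda_a)Z_cf_a$, and so
\begin{gather*}
h''_c=Z_c\lambda_c+\sum_{a\ne c}(2\lambda_c-\lambda_a)Z_cf_a,\\
\beta_c=\lambda_c\sum_{a\ne c}Z_cf_a,\qquad \kappa_c=-\sum_{a\ne c}\overline{\lambda_a}\,Z_cf_a .
\end{gather*}
In the table below, $x=x_1$, unspecified functions are zero, and $\gamma=0$ when all the $\chi_a$ are zero.
\begin{center}
\begin{tabular}{clll}
\toprule
& data & type & $h''_1/Z_1x$\\
\midrule
1 & $f_1=tx$ & $\C{5,8}$ & $1$\\
2 & $\chi_1=x$ & $\C{6,7}$ & $-\ii$\\
3 & all $f_a=t+x$ & $\C{4,5}$ & $n-1$\\
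4 & all $f_a=x$, all $\chi_a=1$ & $\C{4,6}$ & $-\ii(n-3)e^{-2x}$\\
5 & all $f_a=x$, $\chi_1=-\chi_2=1$ & $\C{4,7}$ & $-\ii(2n-3)e^{-2x}$\\
6 & $f_2=-f_3=x$, $\chi_1=-e^{-2x}$, $\chi_2=1$ & $\C{3,7}$ & $-\ii e^{-2x}$\\
7 & $f_1=x+t$, $f_2=x-t$, other $f_a=x$ & $\C{4,8}$ & $2n-1$\\
\bottomrule
\end{tabular}
\end{center}
For $n=1$, rows 1 and 2 are of types $\C5$ and $\C6$. Thus rows 1--6 refute every case of (i)$^*$ and (ii)$^*$ which does not involve $\C9$ and is not covered by Theorem \ref{main}(d).

Let $n\ge3$. In rows 3 and 7, \eqref{second} gives $r=0$, although $h''\ne0$. This refutes (ix) for all four types.

Next, take $\gamma=0$ and all $f_a=\frac1{n-1}\log(t+x)$ on $\{t+x>0\}$. The type is $\C{4,5}$ and $h''=0$, so the structure is harmonic by \eqref{second} and Theorem \ref{main}(c). However, $\kappa=-\beta\ne0$, so $r=\beta\ne2\beta$. This refutes (ii), (iv) and (vi), which concern $\mathcal A\oplus\C{5,6,7,8}$ for $\mathcal A=\C{1,4}$, $\C{2,4}$, $\C{3,4}$.

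\medskip
\noindent\textbf{Two three-dimensional structures.} Differentiating $B(X,Y)=\langle\xi_XY,\zeta\rangle$ gives, for any structure,
\begin{equation}\label{div}
h''=\dv B-\kappa\quad\text{on }\zeta^\perp,\qquad \dv B=(\nabla_{e_i}B)(e_i,\cdot).
\end{equation}
On $\mathbb R^3$ take the metric $dt^2+e^{2tx}dx^2+e^{-2jtx}dy^2$, with $j\in\{0,1\}$. Let $\zeta=\partial_t$, and let $\varphi$ be the rotation of $\zeta^\perp$ through a right angle. Then $B$ is symmetric, with eigenvalues $x$ and $-jx$ on $\zeta^\perp$. We have $\beta=\kappa=0$ and $h''=(1-2jtx)\,dx\neq0$.

For $j=1$, the type is $\C9$, and so is that of the product with $\mathbb C^{n-1}$. This refutes the cases of (i)$^*$ and (ii)$^*$ involving $\C9$, in every dimension. For $j=0$, the type is $\C{5,9}$ and $2\alpha=x$. Then \eqref{third} gives $r=0$, so (viii) fails for $n=1$.

\medskip
\noindent\textbf{A nilpotent Lie group.} Consider the Lie algebra with orthonormal basis $e_1,\dots,e_4,\zeta$ whose non-zero brackets are
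\[
[e_1,e_2]=[\zeta,e_1]=e_3 .
\]
Give the simply connected group the left-invariant structure with $\varphi e_1=e_3$ and $\varphi e_2=e_4$. Both $\eta$ and the fundamental form are closed. So the structure is almost cosymplectic, that is, of type $\C{2,9}$ \cite{CG}. In particular $v=0$, and $\tau$ and $\beta$ vanish.

Metrically, the group is the product of a flat plane and the Heisenberg group tangent to $e_1$, $E=(e_2-\zeta)/\sqrt2$ and $e_3$, with $[e_1,E]=\sqrt2e_3$. Hence $R_{e_2,e_4}=0$, and $R_{e_1,e_3}$ is a multiple of $e_1\wedge e_3\in\mathfrak u(2)$. By \eqref{ric}, $\rho=0$ and $r=0$.

On the other hand, \eqref{second} and \eqref{div} give $2h''=\dv B$. Since $B=\nabla\eta$ is symmetric and traceless, $\dv B=\Ric(\zeta,\cdot)$. Therefore
\[
2h''(e_2)=\Ric(\zeta,e_2)=-\tfrac12\Ric(E,E)=\tfrac12 ,
\]
and the structure is not harmonic. This example and its products with $\mathbb C^{n-2}$ refute (i) for $\C{1,2,9,10}$, and also (v), which concerns $\C{2,4,9,10}$.

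\end{document}
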